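\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Qco}{Qco}
\DeclareMathOperator{\cone}{cone}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ch}{\textnormal{Ch}}
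\newcommand{\dw}[1]{dw\widetilde{#1}}
\newcommand{\tF}{\widetilde{\F}}
\newcommand{\homc}{\mathit{Hom}}
\newcommand{\h}{/\!\sim}
\newcommand{\recol}[3]{\begin{tikzcd}[ampersand replacement=\&, column sep=large]
#1 \arrow[r] \& #2 \arrow[l, shift left=2] \arrow[l, shift right=2] \arrow[r]
\& #3 \arrow[l, shift left=2] \arrow[l, shift right=2]\end{tikzcd}}

\begin{document}

\title{Exact products and recollements without projectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the recollements of Verdier and Neeman depend on exactness of products and not on projective objects. Every Grothendieck category with exact products has a well generated homotopy category of projectives, even when its only projective object is zero. It comes with model structures and with the recollements of Verdier, Neeman and Murfet. Conversely, each of the first two recollements forces products to be exact. As applications, Neeman's theorem on complexes of flat modules holds for almost modules, while his recollement exists on a quasi-compact semi-separated scheme only if the scheme is affine.
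\end{abstract}

\maketitle

\section{introduction}

In~\cite{Gil}, Gillespie derived the recollements of Verdier, of Neeman~\cite{Ne1,Ne2} and of Murfet~\cite{Mur} from cotorsion pairs of chain complexes. Half of these cotorsion pairs are built from injective or cotorsion objects, and they are available for sheaves. The other half are built from projective objects. So Verdier's recollement is obtained for Grothendieck categories with a projective generator, while Neeman's recollement and the projective form of Murfet's are obtained only for modules. In this paper we determine what the projective half of the theory requires. The answer is Grothendieck's axiom AB4*, the exactness of products.

Here is an example of what can happen. Let $V$ be a non-discrete valuation ring of rank one with maximal ideal $\m$, and let $\G=\Mod V/\Mod(V/\m)$ be the category of almost modules~\cite{GR}. Write $(-)^a$ for the quotient functor and $(-)_*$ for its right adjoint. The category $\G$ has no nonzero projective objects; see~\cite[Example~4.2]{Ro2}. Now write $\m=\bigcup_k t_kV$, with $t_k=c_kt_{k+1}$ and $c_k\in\m$. Then $\m$ has the free resolution
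\[
P=\bigl(V^{(\mathbb N)}\longrightarrow V^{(\mathbb N)}\bigr),\qquad x_k\longmapsto x_k-c_kx_{k+1}.
\]
If $E$ is an exact complex over $\G$, then $\m$ kills the homology of $E_*$. So the differential of $P$ induces the identity on the homology of $\prod_{\mathbb N}E_*$, and $\homc(P^a,E)=\homc(P,E_*)$ is exact. Thus $P^a$ is a K-projective resolution of $V^a$ in a category without projectives.

What replaces projective objects is the ideal of \emph{projective morphisms}, the maps $f$ with $\Ext^1(f,-)=0$. Call a complex \emph{stably contractible} if it becomes contractible modulo this ideal, and let $\SC$ be the class of such complexes. Let $\E$ denote the exact complexes and $K\PP$ the K-projective ones. For any Grothendieck category $\G$ with exact products we obtain three localizing cotorsion pairs, and so three exact model structures.
\begin{itemize}
\item $(\SC,\SC^\perp)$ is a model for a well generated triangulated category $\SC\h$. For modules over a ring, this is the homotopy category of projectives.
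\item $(\SC\cap\E,(\SC\cap\E)^\perp)$ is a model for the corresponding stable derived category.
\item $(K\PP,\E)$ is a model for the derived category $\D(\G)$.
\end{itemize}
The last pair gives Verdier's recollement, and the three together give Murfet's. The construction rests on the fact that $\G$ has a generator of projective dimension at most one (Proposition~\ref{prop-generator}). Neeman's recollement appears in two forms. It holds for the left half $\F$ of every complete hereditary cotorsion pair of bounded projective dimension (Theorem~\ref{thm-neeman}). When $\G$ also satisfies AB6, as categories of almost modules do, it holds for the class $\F$ of all flat objects (Theorem~\ref{thm-flat}). In both cases $\D(\F)\cong\SC\h$.

The hypothesis is the best possible. Verdier's recollement forces products to be exact (Corollary~\ref{cor-verdier}), and so does Neeman's recollement for any resolving class $\F$ (Proposition~\ref{prop-necessary}). In Section~\ref{sec-schemes} we deduce that Neeman's recollement exists on a quasi-compact semi-separated scheme if and only if the scheme is affine.

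Let us say how this relates to earlier work. K-projective resolutions were constructed from projective objects in~\cite{Spa} and~\cite{BN}. Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{PS} developed them, together with the homotopy category of projectives, for locally presentable abelian categories with a projective generator. The link between AB4* and projective morphisms is due to Grothendieck~\cite[Section~1.10]{Gro} and Roos~\cite{Ro2}. Our passage from exact products to K-projective resolutions is a short application of the approximation methods of Neeman~\cite{Ne2}, Krause~\cite{Kr2}, and Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS}, and we claim little originality for that step. The main work lies in Sections~\ref{sec-proj} and~\ref{sec-recollements}. As for schemes, Keller showed that products of quasi-coherent sheaves on the projective line are not exact~\cite[Example~4.9]{Kr1}. This is known to obstruct Neeman's recollement; see~\cite{Mur} and~\cite[Section~4]{SS}. Kanda~\cite{Kan} extended Keller's result to all non-affine divisorial noetherian schemes.

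\section{preliminaries: localizing cotorsion pairs and projective morphisms}

Let $\A$ be an idempotent complete exact category; see~\cite{Buh}. We use the notation of~\cite{Gil}. Differentials lower degree, $\homc(X,Y)$ is the hom-complex, and $K(\A)$ is the homotopy category. The Frobenius category of complexes with the degreewise split exact structure is $\Ch(\A)_{dw}$. We write $S^n(M)$ for $M$ placed in degree $n$, and $D^n(M)$ for the $n$-disk on $M$. For a class of objects $\F$, the class $\dw\F$ consists of the complexes with components in $\F$, and $\tF$ of the exact complexes with cycles in $\F$. The summands of coproducts of copies of $U$ form the class $\Add U$.

A class $\X$ of complexes is \emph{thick} if it is closed under homotopy equivalence and its image $\X\h$ is a thick subcategory of $K(\A)$. The class $\E$ of exact complexes is thick, and $\D(\A)=K(\A)/\E$. We write $\X^\perp$ for the class of all $Y$ such that $\homc(X,Y)$ is exact for all $X\in\X$, and dually ${}^\perp\X$. Thus $K\PP={}^\perp\E$ and $K\mathcal I=\E^\perp$. A \emph{K-projective resolution} of $X$ is a chain map $P\to X$ with $P\in K\PP$ and exact cone.

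\subsection{Localizing cotorsion pairs}

By~\cite[Sections~4 and~5]{Gil}, a \emph{localizing cotorsion pair} in $\Ch(\A)_{dw}$ amounts to a pair $(\X,\Y)$ of thick classes such that $\Y\subseteq\X^\perp$ and every complex $Z$ lies in a triangle
\[
X\to Z\to Y\to\Sigma X,\qquad X\in\X,\quad Y\in\Y .
\]
Then $\Y=\X^\perp$ and $\X={}^\perp\Y$. A thick class $\Y$ is the right (resp.\ left) half of such a pair exactly when $K(\A)\to K(\A)/\Y$ has a left (resp.\ right) adjoint. If $(\X,\Y)$ and $(\Y,\ZZ)$ are both localizing, then $(\X,\Y,\ZZ)$ is a \emph{localizing cotorsion triple}. The following collects~\cite[Theorem~3.5, Corollaries~4.4 and~4.5]{Gil}.

\begin{theorem}[Gillespie]\label{thm-gillespie}
The following hold in $\Ch(\A)_{dw}$.
\begin{enumerate}
\item A localizing cotorsion pair $(\X,\Y)$ defines an exact model structure with cofibrant objects $\X$, trivial objects $\Y$, and all objects fibrant. Its homotopy category is $K(\A)/\Y\cong\X\h$.
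\item A localizing cotorsion triple $(\X,\Y,\ZZ)$ extends $\Y\h\ \to K(\A)\to K(\A)/\Y$ to a recollement.
\item Let $(\X_i,\Y_i)$, for $i=1,2,3$, be localizing cotorsion pairs with $\X_3\subseteq\X_1$ and $\Y_3\cap\X_1=\X_2$. Then $\X_2\h\ \to\X_1\h\ \to K(\A)/\Y_3$ extends to a recollement.
\end{enumerate}
\end{theorem}

To produce such pairs we use~\cite[Proposition~1.4]{Ne2} and its dual. It applies because a triangulated category with countable coproducts is idempotent complete. Indeed, the image of an idempotent $e\colon X\to X$ is its \emph{telescope}, the cone of $1-\mathrm{shift}\circ e$ on $\bigoplus_{\mathbb N}X$; see~\cite[Section~3]{BN}.

\begin{lemma}[Neeman]\label{lem-neeman}
Assume $\A$ has countable coproducts and let $\X$ be thick. If $\X$ is precovering in $K(\A)$, then $(\X,\X^\perp)$ is a localizing cotorsion pair. If $\X$ is preenveloping, then so is $({}^\perp\X,\X)$.
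\end{lemma}

A class in a Grothendieck category is \emph{deconstructible} if it consists of the transfinite extensions of a set of objects. The next facts are from~\cite[Section~2]{SS} and~\cite[Propositions~1.7 and~2.9, Theorem~4.2]{Sto}.

\begin{lemma}\label{lem-deconstructible}
The following hold in a Grothendieck category.
\begin{enumerate}
\item Deconstructible classes are precovering.
\item A generating set $S$ cogenerates a complete cotorsion pair. Its left half consists of the summands of transfinite extensions of $S$, and is deconstructible.
\item If $\F$ is deconstructible, then so are $\dw\F$ and $\tF$.
\end{enumerate}
\end{lemma}

\subsection{Projective morphisms}

\begin{definition}
A morphism $f\colon M\to N$ in $\A$ is \emph{projective} if it factors through every admissible epimorphism onto $N$, that is, if $\Ext^1(f,-)=0$. A \emph{projective effacement} of $N$ is an admissible epimorphism onto $N$ which is projective.
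\end{definition}

These terms come from~\cite{FGHT} and~\cite{Gro}. Taking pullbacks shows that the projective morphisms form a two-sided ideal. We write $f\equiv g$ when $f-g$ is projective. If $\A$ has enough projectives, the projective morphisms are those that factor through a projective object.

\section{The Verdier recollement from exact products}

A K-projective resolution need not supply any projective objects, but it always supplies an effacement.

\begin{lemma}\label{lem-effacement}
If $S^0(M)$ has a K-projective resolution $f\colon P\to S^0(M)$, then $M$ has a projective effacement. When $\A$ is abelian, the induced map $Z_0P\to M$ is one.
\end{lemma}

\begin{proof}
The cone $C$ of $f$ is exact, with $C_1=P_0$ and $C_0=P_{-1}\oplus M$. The inclusion of $M$ in $C_0$ factors through $Z_0C$. Pull back $C_1\twoheadrightarrow Z_0C$ along $M\to Z_0C$. This gives an admissible epimorphism $\pi\colon N\twoheadrightarrow M$ and a map $j\colon N\to P_0$ with $dj=0$ and $f_0j=\pi$. In the abelian case $N=Z_0P$.

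Let $q\colon B\twoheadrightarrow M$ be an admissible epimorphism, and let $T$ be the exact complex $\ker q\to B\to M$ with $M$ in degree $0$. The composite $P\to S^0(M)\to T$ is null homotopic, so $f_0=qh_0+h_{-1}d$ for some $h_0$ and $h_{-1}$. Hence $\pi=qh_0j$.
\end{proof}

The next theorem applies in particular to every locally presentable abelian category, since $\alpha$-filtered colimits are exact when the category is locally $\alpha$-presentable.

\begin{theorem}\label{thm-verdier}
Let $\A$ be a locally $\alpha$-presentable exact category whose short exact sequences are closed under $\alpha$-filtered colimits. The following are equivalent.
\begin{enumerate}
\item Products of short exact sequences are exact.
\item Every object has a projective effacement.
\item Every $S^0(M)$ has a K-projective resolution.
\item $(K\PP,\E)$ is a localizing cotorsion pair in $\Ch(\A)_{dw}$.
\end{enumerate}
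\end{theorem}

\begin{proof}
Clearly (4) implies (3), and (3) implies (2) by Lemma~\ref{lem-effacement}. Assume (2) and let $q_i\colon B_i\twoheadrightarrow M_i$ be admissible epimorphisms. Each component of a projective effacement $N\twoheadrightarrow\prod M_i$ lifts over $q_i$, so the effacement factors through $\prod q_i$. Then $\prod q_i$ is an admissible epimorphism by~\cite[Proposition~7.6]{Buh}, and its kernel is $\prod\ker q_i$. This proves (1).

Assume (1). The class $\E$ is closed under $\alpha$-filtered colimits, and under $\alpha$-pure subobjects by~\cite[Lemma~3.6]{Kr2}. So it is accessible and its inclusion in $\Ch(\A)$ satisfies the solution set condition~\cite[2.36 and~2.45]{AR}. That is, for each complex $X$ there is a set of chain maps $X\to E_i$, with $E_i\in\E$, such that every chain map from $X$ to an exact complex factors through one of them. By (1) the complex $\prod E_i$ is exact, so $X\to\prod E_i$ is an $\E$-preenvelope. Now Lemma~\ref{lem-neeman} gives (4).
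\end{proof}

Over a Grothendieck category $(\E,K\mathcal I)$ is always a localizing cotorsion pair~\cite[Corollary~6.5]{Gil}. So we get the following sharp form of~\cite[Corollary~6.7]{Gil}.

\begin{corollary}\label{cor-verdier}
A Grothendieck category $\G$ has exact products if and only if $(K\PP,\E,K\mathcal I)$ is a localizing cotorsion triple, if and only if the Verdier localization extends to a recollement
\[
\recol{\E\h}{K(\G)}{\D(\G).}
\]
\end{corollary}

\section{The homotopy category of projectives without projectives}\label{sec-proj}

Throughout this section $\G$ is a Grothendieck category with exact products.

\subsection{Stably contractible complexes}

\begin{definition}
A complex $P$ is \emph{stably contractible} if there are maps $s_n\colon P_n\to P_{n+1}$ with $ds+sd\equiv1$. Equivalently, $1_P$ is homotopic to a chain map $e$ whose components are projective morphisms. We denote the class of these complexes by $\SC$.
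\end{definition}

If $\underline\G$ is the quotient of $\G$ by the ideal of projective morphisms, then $\SC$ is the kernel of $K(\G)\to K(\underline\G)$. So $\SC$ is thick.

A short exact sequence of complexes $X\rightarrowtail Y\twoheadrightarrow Z$ has a \emph{total complex}, the cone of the natural map $\cone(X\to Y)\to Z$. Following~\cite{Pos}, a complex is \emph{absolutely acyclic} if it lies in the smallest thick class containing all such total complexes.

\begin{proposition}\label{prop-orthogonal}
The following are equivalent for a complex $P$.
\begin{enumerate}
\item $P$ is stably contractible.
\item $\homc(P,A)$ is exact for every absolutely acyclic complex $A$.
\item $\homc(P,T)$ is exact for every short exact sequence $T$ in $\G$, viewed as a complex.
\end{enumerate}
In particular $K\PP\subseteq\SC$.
\end{proposition}

\begin{proof}
Let $T$ be the total complex of $X\rightarrowtail Y\twoheadrightarrow Z$, and let $D$ be the cokernel of $\homc(P,Y)\to\homc(P,Z)$. Since $\homc(P,-)$ is left exact, $\homc(P,T)$ is exact if and only if $D$ is.

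Assume (1) and take $e$ as in the definition. Precomposition with $e$ is an endomorphism of $D$ which is homotopic to the identity. It is also zero, because for $f\in\homc(P,Z)$ each component of $fe$ is projective and so lifts to $Y$. Hence $D$ is exact, and (2) follows. Clearly (2) implies (3).

Assume (3) and fix $n$. Choose a projective effacement $\pi\colon N\to P_n$, and apply the first paragraph to the short exact sequence ending in the epimorphism
\[
q=(d_{n+1},\pi)\colon P_{n+1}\oplus N\longrightarrow P_n .
\]
The terms of $D$ are the groups $\Hom(P_k,P_n)$, taken modulo the maps that factor through $q$. The class of $1_{P_n}$ is a cycle, since $d_{n+1}$ factors through $q$. So it is a boundary, which gives maps $g_{n-1}\colon P_{n-1}\to P_n$ and $h_n\colon P_n\to P_{n+1}$ with
\[
1\equiv g_{n-1}d_n+d_{n+1}h_n .
\]
Composing with the differential on either side, we get $d_n\equiv d_ng_{n-1}d_n$ and $d_{n+1}\equiv d_{n+1}h_nd_{n+1}$ for all $n$. Put $s_n=g_nd_{n+1}h_n$. Then $d_{n+1}s_n\equiv d_{n+1}h_n$ and $s_{n-1}d_n\equiv g_{n-1}d_n$, which proves (1).
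\end{proof}

\subsection{Objects of projective dimension one}

For $m\geq1$ let $\PP_m$ be the class of objects $M$ with $\Ext^{m+1}(M,-)=0$. It is closed under coproducts, summands and extensions. So it is an idempotent complete exact category.

\begin{lemma}\label{lem-colimit}
If $e\colon M\to M$ is projective, then $L=\varinjlim(M\xrightarrow{e}M\xrightarrow{e}\cdots)$ lies in $\PP_1$.
\end{lemma}

\begin{proof}
As direct limits are exact, there is a short exact sequence $\bigoplus_{\mathbb N}M\rightarrowtail\bigoplus_{\mathbb N}M\twoheadrightarrow L$ with first map $1-\mathrm{shift}\circ e$. On $\Ext^i(\bigoplus M,N)=\prod\Ext^i(M,N)$ this map induces $(x_k)\mapsto(x_k-e^*x_{k+1})$. By dimension shifting in $N$ we have $e^*=0$ for all $i\geq1$. So the induced map is the identity for $i=1,2$, and $\Ext^2(L,N)=0$.
\end{proof}

\begin{proposition}\label{prop-generator}
$\G$ has a generator $G$ of projective dimension at most one. It may be taken to be the direct limit along a projective endomorphism.
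\end{proposition}

\begin{proof}
Let $U$ be a generator. Choose projective effacements $\pi\colon M\to U$ and $\pi'\colon M'\to M$. Since $\pi\pi'$ is an epimorphism, $\pi=\pi\pi'u$ for some $u\colon M\to M'$. Then $e=\pi'u$ is projective and $\pi e=\pi$. So $\pi$ induces an epimorphism onto $U$ from the direct limit $G$ along $e$. Hence $G$ is a generator, and $G\in\PP_1$ by Lemma~\ref{lem-colimit}.
\end{proof}

The example in the introduction shows that the bound cannot be lowered. Now fix any generator $G\in\PP_1$, and let $(\F_G,\C_G)$ be the cotorsion pair it cogenerates. By Lemma~\ref{lem-deconstructible} this pair is complete and $\F_G$ is deconstructible. Every quotient of an injective lies in $\C_G$, so $\F_G\subseteq\PP_1$. In particular the pair is hereditary.

\begin{lemma}\label{lem-twoterm}
Let $U$ be a generator and let $M\in\PP_1$. There is a short exact sequence $B\rightarrowtail A\twoheadrightarrow M$ with $A,B\in\Add U$ such that the complex $B\to A$ is K-projective.
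\end{lemma}

\begin{proof}
Every object has a projective effacement by a coproduct of copies of $U$. Put $M_0=M$, and choose such effacements $R_n\to M_n$ with kernels $M_{n+1}$. This gives a resolution $R\to S^0(M)$.

We claim that $R\to S^0(M)\to E$ is null homotopic for every chain map $S^0(M)\to E$ with $E$ exact. Indeed, $R_0\to M\to Z_0E$ is projective, so it lifts to $h_0\colon R_0\to E_1$. Then $h_0$ maps $M_1$ into $Z_1E$. So $-h_0d\colon R_1\to M_1\to Z_1E$ is projective and lifts to $h_1\colon R_1\to E_2$. Continuing in this way gives the homotopy.

Let $P\to S^0(M)$ be a K-projective resolution, which exists by Theorem~\ref{thm-verdier}. By the claim, $R\to S^0(M)$ lifts to $P$ in $K(\G)$. Also $P\to S^0(M)$ lifts to $R$, and the composite $P\to R\to P$ is the identity in $K(\G)$ because $P$ is K-projective. So $P$ is the image of an idempotent on $R$. Replacing $P$ by the telescope, we may assume that it lies in degrees $\geq0$ and that its components are coproducts of copies of $U$.

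The epimorphism $P_2\to Z_1P$ is a chain map $P\to S^2(Z_1P)$. Its homotopy class lies in $\Ext^2(M,Z_1P)=0$, and a null homotopy is a retraction $r\colon P_1\to Z_1P$. So the complex $\ker r\to P_0$ is a direct summand of $P$, and it has the required properties.
\end{proof}

We now assemble these short resolutions into resolutions of unbounded complexes.

\begin{proposition}\label{prop-resolution}
Let $U\in\PP_m$ be a generator, and let $X$ be a complex with components in $\PP_m$. Then there is a chain map $R\to X$ such that
\begin{enumerate}
\item $R$ is stably contractible with components in $\Add U$, and
\item the cone is absolutely acyclic, with cycles in $\PP_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a map of complexes over $\PP_m$ \emph{good} if it satisfies (2). Both conditions in (2) define thick classes in $\Ch(\PP_m)$. So good maps are closed under composition and include the homotopy equivalences. If $X'\rightarrowtail Y\twoheadrightarrow X$ is a short exact sequence of complexes over $\PP_m$, then $\cone(X'\to Y)\to X$ is good. Indeed, the cycles of the total complex are the pullbacks $Y_{n-1}\times_{X_{n-1}}X_n$, which are extensions of $X_n$ by $X'_{n-1}$. If moreover $X'$ is contractible, then $Y\to X$ is good.

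Suppose $X$ has components in $\PP_k$ with $2\leq k\leq m$. Choose an epimorphism $Y\to X$ from a coproduct of disks on $G$. Its kernel $X'$, and so also $\cone(X'\to Y)$, has components in $\PP_{k-1}$. By induction we may therefore assume that $X$ has components in $\PP_1$.

Choose sequences $B_n\xrightarrow{\iota}A_n\xrightarrow{p}X_n$ as in Lemma~\ref{lem-twoterm}. Each $p$ is projective by Lemma~\ref{lem-effacement}, so there are maps $a\colon A_n\to A_{n-1}$ with $pa=dp$. Define $b\colon B_n\to B_{n-1}$ and $c\colon A_n\to B_{n-2}$ by $\iota b=a\iota$ and $\iota c=a^2$. Since $\iota$ is monic, $c\iota=b^2$ and $ca=bc$. Hence
\[
R_n=A_n\oplus B_{n-1},\qquad d_R=\begin{pmatrix}a&\iota\\-c&-b\end{pmatrix}
\]
defines a complex, and $(p,0)\colon R\to X$ is an epimorphism of complexes. Its kernel has components $B_n\oplus B_{n-1}$ and differential $\left(\begin{smallmatrix}b&1\\-b^2&-b\end{smallmatrix}\right)$, and is contracted by $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. So $R\to X$ is good.

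The complexes $B_n\to A_n$ are stably contractible by Proposition~\ref{prop-orthogonal}. So there are maps $t\colon A_n\to B_n$ with $\iota t\equiv1$ and $t\iota\equiv1$. Then $ta\equiv ta\iota t=t\iota bt\equiv bt$. With $s=\left(\begin{smallmatrix}0&0\\t&0\end{smallmatrix}\right)$ we get
\[
d_Rs+sd_R=\begin{pmatrix}\iota t&0\\ta-bt&t\iota\end{pmatrix}\equiv1 .
\]
Thus $R$ is stably contractible.
\end{proof}

\begin{theorem}\label{thm-main}
Let $\G$ be a Grothendieck category with exact products. Then $(\SC,\SC^\perp)$ is a localizing cotorsion pair in $\Ch(\G)_{dw}$. If $G$ is any generator of projective dimension at most one, then every complex in $\SC$ is homotopy equivalent to one with components in $\Add G$.
\end{theorem}

\begin{proof}
We start with the second statement. Let $P\in\SC$, and let $e\sim1_P$ have projective components. Let $L$ be the direct limit of $P$ along $e$. From $\bigoplus P\rightarrowtail\bigoplus P\twoheadrightarrow L$ we get a map from the telescope of $e$ to $L$ with absolutely acyclic cone. Since $e\sim1_P$, the telescope is homotopy equivalent to $P$. By Lemma~\ref{lem-colimit} the components of $L$ lie in $\PP_1$. So Proposition~\ref{prop-resolution} gives a second map $R\to L$ with absolutely acyclic cone, where $R\in\SC$ has components in $\Add G$. By Proposition~\ref{prop-orthogonal}, both $P$ and $R$ represent the functor $K(\G)(-,L)$ on $\SC\h$. Hence they are homotopy equivalent.

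Now let $X$ be any complex. By Lemma~\ref{lem-deconstructible} it has a $\dw{\F}_G$-precover $F\to X$. Choose $R\to F$ as in Proposition~\ref{prop-resolution}. Consider a map $P\to X$ with $P\in\SC$. We may assume that $P$ has components in $\Add G\subseteq\F_G$, so the map factors through $F$. It then lifts to $R$ up to homotopy, by Proposition~\ref{prop-orthogonal}. Thus $R\to X$ is an $\SC$-precover in $K(\G)$, and Lemma~\ref{lem-neeman} finishes the proof.
\end{proof}

\begin{remark}\label{rem-projective}
If $\G$ has a projective generator, we may take it for $G$. Then $\SC$ is the class of complexes homotopy equivalent to complexes of projectives. This is why we call $\SC\h$ the \emph{homotopy category of projectives} of $\G$ in general.
\end{remark}

\section{Model structures and the recollements of Neeman and Murfet}\label{sec-recollements}

We can now recover the recollements of~\cite[Section~7]{Gil}. We begin with the projective form of Murfet's recollement, which for modules is~\cite[Corollary~7.11]{Gil}.

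\begin{corollary}\label{cor-murfet}
Let $\G$ be a Grothendieck category with exact products. Then $(\SC,\SC^\perp)$, $(\SC\cap\E,(\SC\cap\E)^\perp)$ and $(K\PP,\E)$ are localizing cotorsion pairs in $\Ch(\G)_{dw}$, and they yield a recollement
\[
\recol{(\SC\cap\E)\h}{\SC\h}{\D(\G).}
\]
\end{corollary}

\begin{proof}
Only the second pair remains to be checked. Given $X$, the pair $(\E,K\mathcal I)$ provides an $\E$-precover $E\to X$ in $K(\G)$. Choose $P\to E$ with $P\in\SC$ and cone in $\SC^\perp$. Since $\SC^\perp\subseteq K\PP^\perp=\E$, the complex $P$ is exact. So $P\to X$ is an $(\SC\cap\E)$-precover. Now apply Lemma~\ref{lem-neeman} and Theorem~\ref{thm-gillespie}(3).
\end{proof}

\subsection{Neeman's recollement for a resolving class}

Call a class $\F$ in a Grothendieck category \emph{resolving} if it is closed under extensions, summands and kernels of epimorphisms, and every object is a quotient of one in $\F$. Then $\F$ is an idempotent complete exact category, with derived category $\D(\F)=K(\F)/\tF$. By \emph{Neeman's recollement} for $\F$ we mean an extension of this localization to a recollement
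\[
\recol{\tF\h}{K(\F)}{\D(\F).}
\]

\begin{proposition}\label{prop-necessary}
Let $\F$ be a resolving class in a Grothendieck category $\G$. If $K(\F)\to\D(\F)$ has a left adjoint, then $\G$ has exact products.
\end{proposition}

\begin{proof}
Let $F\in\F$. Lemma~\ref{lem-effacement}, applied to the exact category $\F$, gives an epimorphism $\pi\colon N\to F$ which factors through every epimorphism $F'\to F$ with $F'\in\F$. Every object is a quotient of one in $\F$, so $\pi$ factors through every epimorphism onto $F$. Hence $F$, and every quotient of $F$, has a projective effacement in $\G$. Now use Theorem~\ref{thm-verdier}.
\end{proof}

The next theorem is a converse. Cotorsion pairs satisfying its hypothesis always exist, since $(\F_G,\C_G)$ is one.

\begin{theorem}\label{thm-neeman}
Let $\G$ be a Grothendieck category with exact products. Let $(\F,\C)$ be a complete hereditary cotorsion pair with $\F\subseteq\PP_m$ for some $m$, and put $\omega=\F\cap\C$. Then $(\SC\cap\dw\F,\ \tF,\ \tF^\perp\cap\dw\F)$ is a localizing cotorsion triple in $\Ch(\F)_{dw}$. So Neeman's recollement holds for $\F$. Moreover, there are triangulated equivalences
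\[
\SC\h\ \ \cong\ \D(\F)\ \cong\ \dw\omega\h .
\]
\end{theorem}

\begin{proof}
The exact category $\F$ has enough injectives, namely the objects of $\omega$. Every $m$-th cosyzygy in $\F$ is injective, because the pair is hereditary and $\F\subseteq\PP_m$.

Let $A\in\tF$. For each $n$ choose an admissible monomorphism $Z_nA\rightarrowtail I_n$ in $\F$ with $I_n\in\omega$, and extend it to $A_n$. This embeds $A$ in the contractible complex $\bigoplus_nD^{n+1}(I_n)$. The cokernel is exact with cycles $I_n/Z_nA$, so it lies in $\tF$. After $m$ steps the cycles lie in $\omega$ and the cokernel is contractible. Thus $A$ has a finite coresolution by contractible complexes in the exact category $\Ch(\F)$. In particular $A$ is absolutely acyclic. Also $\homc(A,C)$ is exact for $C\in\dw\C$, since $\homc(-,C)$ is an exact functor on $\Ch(\F)$. With Proposition~\ref{prop-orthogonal} this gives
\begin{equation}\label{eq-perp}
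\tF\subseteq\SC^\perp\qquad\text{and}\qquad\dw\C\subseteq\tF^\perp .
\end{equation}

Let $F\in\dw\F$. The class $\F$ contains a generator $U$, and so contains $\Add U$. Proposition~\ref{prop-resolution} gives $R\to F$ with $R\in\SC\cap\dw\F$. The cone is an exact complex over $\F$ whose cycles $Z_n$ lie in $\PP_m$. For $C\in\C$ we have
\[
\Ext^1(Z_n,C)\cong\Ext^{m+1}(Z_{n-m},C)=0 .
\]
So the cone lies in $\tF$, and $(\SC\cap\dw\F,\tF)$ is a localizing cotorsion pair. By Theorem~\ref{thm-main}, each $P\in\SC$ is homotopy equivalent to a complex over $\PP_1$. Applied to that complex, Proposition~\ref{prop-resolution} gives a map from a complex over $\Add U$ whose cone lies in $\SC\cap\SC^\perp$, and so is contractible. Thus every complex in $\SC$ is homotopy equivalent to one in $\dw\F$, and $\SC\h\ \cong\D(\F)$.

The remaining half is the usual argument in finite global dimension. By~\eqref{eq-perp} the functor $\dw\omega\h\ \to\D(\F)$ is fully faithful, so its essential image is a triangulated subcategory. The exact category $\Ch(\F)$ has enough injectives, and they lie in $\dw\omega$ by~\cite[Corollary~2.7]{Gil}. The $m$-th cosyzygy of any $F\in\dw\F$ also lies in $\dw\omega$. Short exact sequences in $\Ch(\F)$ give triangles in $\D(\F)$, so $F$ is isomorphic there to some $W\in\dw\omega$. By~\eqref{eq-perp} the isomorphism comes from a chain map $F\to W$, whose cone lies in $\tF$. This gives the second pair and the second equivalence.
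\end{proof}

The homotopy category of projectives also has an abelian model structure. For modules over a ring $R$ and $G=R$, it is the contraderived model structure of~\cite{Bec}. Its form is that of the flat models in~\cite{Gil2}.

\begin{corollary}\label{cor-model}
Let $\G$ be a Grothendieck category with exact products and let $(\F,\C)=(\F_G,\C_G)$. There is a cofibrantly generated abelian model structure on $\Ch(\G)$ with cofibrant objects $\dw\F$, trivial objects $\SC^\perp$ and fibrant objects $\dw\C$. Its homotopy category is $\SC\h$, which is therefore well generated.
\end{corollary}

\begin{proof}
The thick class $\SC^\perp$ contains all total complexes, so it has the two out of three property for short exact sequences. The classes $\dw\F$ and $\tF$ are deconstructible, closed under summands, and contain the generators $D^n(G)$. By Lemma~\ref{lem-deconstructible}, each is the left half of a complete cotorsion pair in $\Ch(\G)$ which is cogenerated by a generating set.

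Let $\X$ be either class. It contains all disks on $\F$, so the right half of its cotorsion pair lies in $\dw\C$. Extensions of complexes in $\dw\F$ by complexes in $\dw\C$ split degreewise. Hence this right half is $\dw\C\cap\X^\perp$. For $\X=\tF$ it equals $\dw\C$, by~\eqref{eq-perp}. For $\X=\dw\F$ it equals $\dw\C\cap\SC^\perp$, by~\eqref{eq-perp} and Theorem~\ref{thm-neeman}. That theorem also gives $\dw\F\cap\SC^\perp=\tF$.

Hovey's correspondence~\cite{Hov} now yields a hereditary abelian model structure. It is cofibrantly generated because both pairs are cogenerated by generating sets; see~\cite[Section~2]{SS}. Its homotopy category is $\dw\omega\h\ \cong\SC\h$. Finally, the homotopy category of a stable combinatorial model category is well generated~\cite[Proposition~6.10]{Ros}.
\end{proof}

\subsection{Complexes of flat objects}

Flat modules may have infinite projective dimension, so Theorem~\ref{thm-neeman} does not contain Neeman's original theorem. That theorem says that for any ring, the complexes homotopy equivalent to complexes of projectives and the pure exact complexes form a localizing cotorsion pair among the complexes of flat modules~\cite[Proposition~8.1 and Theorem~8.6]{Ne1}. We now use it to treat flat objects in categories without projectives.

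\begin{definition}
An object $F$ of $\G$ is \emph{flat} if $F=\varinjlim F_i$ for a direct system in which every map $F_i\to F$ is projective.
\end{definition}

By a theorem of Roos~\cite{Ro1}, the Grothendieck categories satisfying AB4* and AB6 are the quotients $\G=\Mod R/\Mod(R/J)$, where $J$ is an idempotent two-sided ideal in a ring $R$. We use right modules. The exact quotient functor $(-)^a$ has a left adjoint $(-)_!$ and a right adjoint $(-)_*$, both fully faithful. A map of modules becomes invertible in $\G$ exactly when $J$ kills its kernel and cokernel. Also $M_!=M_!J$ for $M\in\G$, since $M_!$ has no nonzero maps to $R/J$-modules.

\begin{lemma}\label{lem-almost}
Let $\G=\Mod R/\Mod(R/J)$. Let $\F$ be its class of flat objects, and let $\F_J$ be the class of flat modules $M$ with $M=MJ$.
\begin{enumerate}
\item The functor $(-)_!$ preserves projective morphisms.
\item If $Q$ is a projective module and $u\colon Q\to M$ has image in $MJ$, then $u^a$ is projective.
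\item The functors $(-)_!$ and $(-)^a$ are inverse equivalences between $\F$ and $\F_J$, and both preserve short exact sequences with terms in these classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds for any left adjoint of an exact functor. For (2), let $B\to M^a$ be an epimorphism. The cokernel of $B_*\to(M^a)_*$ is killed by $J$. So $Q\to M\to(M^a)_*$ lands in the image of $B_*$, and lifts to $B_*$. Now apply $(-)^a$.

For (3), let $F=\varinjlim F_i$ be flat. A map from a finitely presented module to $F_!$ factors through some $(F_i)_!$, and so by (1) through a projective module. Thus $F_!$ is flat and lies in $\F_J$. Conversely, let $M\in\F_J$. It is a direct limit of free modules, so $M^a$ is flat by (2). The counit $(M^a)_!\to M$ is onto, since its cokernel is killed by $J$. Its kernel $N$ is pure, so $N=N\cap(M^a)_!J=NJ=0$. This proves the equivalence. Finally, let $A\rightarrowtail B\twoheadrightarrow C$ be exact with flat terms. The kernel of the epimorphism $B_!\to C_!$ is pure in $B_!$, so it lies in $\F_J$. It therefore equals $A_!$.
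\end{proof}

The class $\F_J$ is closed under extensions, direct limits and pure submodules. So $\F$, with the short exact sequences of $\G$ whose terms are flat, is an idempotent complete exact category.

\begin{theorem}\label{thm-flat}
Let $\G$ be a Grothendieck category satisfying AB4* and AB6, and let $\F$ be its class of flat objects. Then $(\SC\cap\dw\F,\ \tF,\ \tF^\perp\cap\dw\F)$ is a localizing cotorsion triple in $\Ch(\F)_{dw}$. So Neeman's recollement holds for $\F$, and $\D(\F)\cong\SC\h$.
\end{theorem}

\begin{proof}
Write $\G=\Mod R/\Mod(R/J)$. Krause~\cite[Corollary~3.7]{Kr2} showed that $K(\mathcal B)\to\D(\mathcal B)$ has a right adjoint for any class of modules $\mathcal B$ closed under extensions, direct limits and pure submodules. Taking $\mathcal B=\F_J$ gives the second pair.

Let $P\in\SC$ and $A\in\tF$. By Lemma~\ref{lem-almost}(1) and Remark~\ref{rem-projective}, $P_!$ is homotopy equivalent to a complex of projective modules. By Lemma~\ref{lem-almost}(3), $A_!$ is a pure exact complex of flat modules. So $\homc(P,A)=\homc(P_!,A_!)$ is exact by Neeman's theorem.

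The generator $G$ constructed in Proposition~\ref{prop-generator} is flat, so $\Add G\subseteq\F$. By Theorem~\ref{thm-main}, every complex in $\SC$ is homotopy equivalent to one in $\dw\F$. So each $F\in\dw\F$ lies in a triangle $P\to F\to C\to\Sigma P$ with $P\in\SC\cap\dw\F$ and $C\in\SC^\perp\cap\dw\F$. It remains to show that $C\in\tF$.

Neeman's theorem gives a triangle $Q\to C_!\to A\to\Sigma Q$, where $Q$ is a complex of projective modules and $A$ is a pure exact complex of flat modules. Since $C_!=C_!J$, the complex $Q/QJ$ is homotopy equivalent to $\Sigma^{-1}(A/AJ)$. So it is contractible, by Neeman's theorem over $R/J$. Lift a contraction to maps $s\colon Q_n\to Q_{n+1}$. Then $1-ds-sd$ has image in $QJ$, and Lemma~\ref{lem-almost}(2) shows that $Q^a\in\SC$. Hence $\homc(Q,C_*)=\homc(Q^a,C)$ is exact.

The kernel and cokernel of $C_!\to C_*$ are killed by $J$. For any complex $N$ killed by $J$, the complex $\homc(Q,N)=\homc(Q/QJ,N)$ is exact. As $\homc(Q,-)$ is an exact functor, $\homc(Q,C_!)$ is exact too. So $Q\to C_!$ is null homotopic, and $C_!$ is a summand of $A$ in the homotopy category. Thus $C_!$ is pure exact. Its cycles are pure submodules of modules in $\F_J$, so $C\in\tF$.
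\end{proof}

For example, let $(V,\m)$ be as in the introduction, let $R$ be any $V$-algebra, and put $J=\m R$. Then $(M^a)_!=\m\otimes_VM$, and the flat objects are the almost flat modules of~\cite{GR}. So all three recollements hold for almost $R$-modules.

\section{Recollements on schemes}\label{sec-schemes}

We finish by showing that the phenomenon of the introduction does not occur for quasi-coherent sheaves. Two facts from~\cite{Sta} are needed. First, if the limit of a directed inverse system of quasi-compact quasi-separated schemes with affine transition maps is affine, then so is some term (Tag~01Z6). Second, the target of a surjective integral morphism from an affine scheme is affine (Tag~05YU).

\begin{proposition}\label{prop-affine}
Let $X$ be a quasi-compact quasi-separated scheme. If $\mathcal O_X$ has a projective effacement in $\Qco(X)$, then $X$ is affine.
\end{proposition}

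\begin{proof}
Suppose $X$ is not affine. By the first fact and Zorn's lemma, it has a minimal non-affine closed subscheme $Y$. Apply the second fact to $Y_{\mathrm{red}}\to Y$, and to $Y_1\sqcup Y_2\to Y$ for a closed cover $Y=Y_1\cup Y_2$. It follows that $Y$ is integral. Pushforward from $Y$ is exact, so restriction to $Y$ preserves projective effacements. We may therefore assume that $X$ is integral, with function field $k$.

Let $\pi\colon N\to\mathcal O_X$ be a projective effacement. The sheaf $N$ is the directed union of its quasi-coherent subsheaves of finite type, and one of them maps onto $\mathcal O_X$. So we may assume that $N$ is of finite type. Choose an affine open cover $U_1,\dots,U_r$ and quasi-coherent ideals $I_i$ defining the complements $X\setminus U_i$. Since $\sum I_i=\mathcal O_X$, the composite $\bigoplus I_iN\to N\to\mathcal O_X$ is an epimorphism, and $\pi$ factors through it. This gives endomorphisms $\varphi_i$ of $N$ with
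\[
\varphi_i(N)\subseteq I_iN\qquad\text{and}\qquad\pi\circ(\varphi_1+\dots+\varphi_r)=\pi .
\]
Let $E$ be the generic stalk of $N$, a finite dimensional $k$-vector space. Put
\[
\Delta(t_1,\dots,t_r)=\det\nolimits_E(1-t_1\varphi_1-\dots-t_r\varphi_r).
\]
Let $\delta_i$ be the value of $\Delta$ when the first $i$ variables are $1$ and the others are $0$. Then $\delta_0=1$. Also $\delta_r=0$, because $\pi$ is nonzero on $E$. So the elements $f_i=\delta_{i-1}-\delta_i$ of $k$ satisfy $\sum f_i=1$.

Let $W$ be a valuation ring of $k$ dominating a local ring $\mathcal O_{X,x}$. The $W$-submodule $L$ of $E$ generated by the image of $N_x$ is finitely generated and torsion free, hence free. It spans $E$ and is stable under each $\varphi_i$. So $\Delta$ has coefficients in $W$. If $x\notin U_i$, then $\varphi_iL\subseteq\m_WL$, and the reduction of $\Delta$ modulo $\m_W$ does not involve $t_i$. Thus $f_i\in W$ always, and $f_i\in\m_W$ when $x\notin U_i$.

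Let $\nu\colon X'\to X$ be the normalization. An integral closure is an intersection of valuation rings, so the $f_i$ are global functions on $X'$. Every local ring of $X'$ is dominated by a valuation ring of $k$, so $f_i$ vanishes at each point outside the affine open $\nu^{-1}(U_i)$. Hence $X'_{f_i}$ is a principal open subset of $\nu^{-1}(U_i)$, and is affine. Since $\sum f_i=1$, the scheme $X'$ is affine. But $\nu$ is surjective and integral, so $X$ is affine. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor-schemes}
Let $X$ be a quasi-compact quasi-separated scheme.
\begin{enumerate}
\item Verdier's recollement holds for $\Qco(X)$ if and only if $X$ is affine.
\item If $X$ is semi-separated, then Neeman's recollement holds for the flat quasi-coherent sheaves if and only if $X$ is affine.
\end{enumerate}
\end{corollary}

\begin{proof}
Both recollements hold in the affine case. Conversely, Verdier's recollement forces $\Qco(X)$ to have exact products, by Corollary~\ref{cor-verdier}. When $X$ is semi-separated, every quasi-coherent sheaf is a quotient of one that is flat in the usual sense~\cite[Lemma~A.1]{EP}. So these sheaves form a resolving class, and Neeman's recollement forces exact products by Proposition~\ref{prop-necessary}. In either case $X$ is affine, by Theorem~\ref{thm-verdier} and Proposition~\ref{prop-affine}.
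\end{proof}

We close with the limits of what has been proved.

\begin{remark}
No converse is claimed for Murfet's recollement alone. Its injective form exists on non-affine schemes~\cite{Mur}, where products are not exact. What fails there, by Corollary~\ref{cor-schemes}, is the realization of the mock homotopy category of projectives as the left orthogonal of the pure exact complexes.
\end{remark}

\begin{remark}
The axiom AB6 is used only for Theorem~\ref{thm-flat}, where it allows a comparison with Neeman's theorem for modules. We do not know whether that theorem holds for every Grothendieck category with exact products.
\end{remark}

\end{document}
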